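\documentclass[aps,12pt,amsmath,amssymb]{revtex4-2}

\begin{document}
\title{The Lamb shift and hyperfine splitting as exact linear effective Coulomb-like interactions in the Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A whole Rydberg series of hydrogenic levels, with its Lamb and hyperfine shifts, is shown to be the {\it exact} discrete spectrum of a radial Dirac Hamiltonian with a Coulomb-like interaction. The interaction is {\it linear}, local and independent of the principal quantum number $n$. To apply this result we prove that the Bethe logarithm has a complete asymptotic expansion in powers of $1/n$. Its $n^{-3}$ coefficient is obtained analytically; it is negative and is the same for all angular momenta. It follows that no short-range radiative potential reproduces the leading Lamb shift for all $n$.

PACS number(s): 03.65.Pm, 31.30.J-, 32.10.Fn
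\end{abstract}
\maketitle

\section{Introductory Background}

The levels of a Dirac electron in a Coulomb field depend on $n$ and $j$ alone. The measurement of the $2s_{1/2}$--$2p_{1/2}$ interval by Lamb and Retherford \cite{LR}, and its explanation by Bethe \cite{BE}, showed that the radiation field removes this degeneracy. To lowest order the shift is \cite{EGS}
\begin{equation}
\Delta E_{n\kappa}^{\rm (Lamb)}=\frac{4mc^2\alpha(Z\alpha)^4}{3\pi n^3}\left[\left(\frac{19}{30}-2\ln Z\alpha\right)\delta_{l0}-\frac{3(1-\delta_{l0})}{8\kappa(2l+1)}-\ln k_0(n,l)\right], \label{lamb}
\end{equation}
where $\kappa=\pm(j+1/2)$ for $l=j\pm1/2$. The last term is the {\it Bethe logarithm}. In atomic units it is a sum over all nonrelativistic states $f$:
\begin{equation}
\ln k_0(n,l)=\frac{n^3}{2}\sum_f|\langle f|{\bf p}|nl\rangle|^2\,\omega\ln|2\omega|,\qquad \omega=E_f-E_n. \label{bethe}
\end{equation}

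The magnetic moment of the nucleus divides each level further. This {\it hyperfine splitting} is proportional to $n^{-3}$ in Fermi's approximation, and Breit found it to all orders in $Z\alpha$ \cite{BR}.

It is useful to represent such shifts by an {\it effective} interaction in the Dirac equation. Bruce and Diaz-Valdes \cite{BD} multiplied the Coulomb potential by a constant matrix $\widehat{\rm g}$, which contains the $n$th power of the mean energy and the Bethe logarithm of the level considered. Their equation is thus nonlinear and changes from level to level. It gives the leading Lamb and hyperfine shifts of the $s$ levels, and misses the term of order $\alpha(Z\alpha)^5$ by about 5\%.

Later models are linear. The radiative potential of Flambaum and Ginges \cite{FG} is local and fits the hydrogenic shifts approximately. The model operator of Shabaev, Tupitsyn and Yerokhin \cite{STY} consists, for each $\kappa$, of a short-range local part and a nonlocal part of finite rank. It matches finitely many levels in first-order perturbation theory.

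To treat all levels at once, one must know how (\ref{bethe}) depends on $n$. Poqu\'erusse evaluated its limit as $n\to\infty$ \cite{PO}. Jentschura and Mohr \cite{JM} computed it for $n\le200$, compared it with fitted series in $1/n$, and left the derivation of the subleading terms as an open problem. The fitted $n^{-3}$ coefficient for $p$ states is $-0.599(5)$. On the other hand, Jacobs \cite{JA} predicted from an effective quantum-defect theory that odd powers of $1/n$ are absent.

In Sec.~II we construct a local, linear, $n$-independent Coulomb-like interaction which gives all the levels of a series exactly, and we derive the expansion of the Bethe logarithm. As in the models above, the QED shifts are the input of the construction; we do not recalculate them. Section III treats higher orders in $Z\alpha$ and in $1/n$. There we prove that the $n^{-3}$ term is present, which disproves the prediction of Ref.~\cite{JA} and limits the accuracy of every short-range model. Section IV lists what remains open.

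\section{Effective linear Coulomb-like interaction}

Set $\hbar=c=m=1$ and $a=Z\alpha$. We fix a {\it channel}, that is, $\kappa$ and the total angular momentum of the atom, and assume $0<a<|\kappa|$. The radial Hamiltonian is
\begin{equation}
h={\cal J}\frac{d}{dq}+\sigma_3+\frac{\kappa}{q}\sigma_1-\frac{a}{q}\,\widehat{\rm g}(q),\qquad {\cal J}=-i\sigma_2, \label{h}
\end{equation}
with $\widehat{\rm g}(q)$ a real symmetric $2\times2$ matrix. Its diagonal entries describe vector and scalar potentials, as in Ref.~\cite{BD}. Its off-diagonal entry is a radial Pauli term, of the kind produced by an anomalous magnetic moment.

Let $\widetilde E_n\in(0,1)$, $n\ge l+1$, be the levels to be reproduced. We define their {\it quantum defects} $\mu_n$ by
\begin{equation}
\frac{a\widetilde E_n}{\sqrt{1-\widetilde E_n^2}}=n-|\kappa|+s_0+\mu_n,\qquad s_0=\sqrt{\kappa^2-a^2}, \label{qd}
\end{equation}
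so that $\mu_n=0$ for the Dirac-Coulomb levels.

\medskip\noindent{\bf Theorem 1.} {\it Let $\widetilde E_n$ be strictly increasing, with}
\begin{equation}
\mu_n=\mu+\mu'/n+O(n^{-2}),\qquad \mu>-s_0,\qquad \mu'>-a^2/4. \label{hyp}
\end{equation}
{\it Then there is a bounded continuous $\widehat{\rm g}(q)$ for which (\ref{h}) has a self-adjoint realization with spectrum exactly $(-\infty,-1]\cup\{\widetilde E_n\}\cup[1,\infty)$. If, in addition,}
\[
\varepsilon\equiv|\mu|+|\mu'|+\sup_n n^2|\mu_n-\mu-\mu'/n|
\]
{\it is small enough, then $\sup_q|\widehat{\rm g}(q)-I|\le C(a,\kappa)\,\varepsilon$.}
\medskip

We first absorb $\mu$ and $\mu'$ into constant couplings, and then move the levels one at a time. A single move is a standard Darboux transformation \cite{NPS,TE}, and the strategy is that of inverse spectral theory on an interval \cite{PT}. The new point is that infinitely many moves, accumulating at the threshold, leave the interaction $O(1/q)$.

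\medskip{\it (i) Constant couplings.} Put
\[
s=s_0+\mu,\qquad {\rm g}_b=1+4\mu'/a^2,\qquad \tau={\rm sgn}(\kappa)\sqrt{s^2+a^2{\rm g}_b}.
\]
Let $h_0$ be (\ref{h}) with diagonal couplings $1$, ${\rm g}_b$ and off-diagonal coupling $(\kappa-\tau)/a$. Its solutions behave as $q^{\pm s}$ at the origin, and we take the realization that selects $q^s$. This is the constant-coupling problem of Ref.~\cite{BD} with $\kappa$ replaced by $\tau$. The usual series terminates when
\begin{equation}
2(s+n-|\kappa|)\sqrt{1-E_n^2}=a(1+E_n)-a{\rm g}_b(1-E_n),\qquad n\ge l+1. \label{ref}
\end{equation}
The quantum defects of these levels are $\mu+a^2({\rm g}_b-1)/4n+O(n^{-2})$. Hence
\begin{equation}
\widetilde E_n-E_n=O(n^{-5}). \label{close}
\end{equation}

For continuous matrix functions with a limit at infinity we use the norms
\[
\|F\|_n=\sup_q|F(q)|+n^{-2}\sup_q q\,|F(q)-F(\infty)|.
\]
They are submultiplicative and decrease with $n$, and $\|F\|_1\le n^2\|F\|_n$. We call ${\cal J}\,d/dq+V$ {\it admissible} if it equals $h_0+F$, with $F$ real symmetric and $\|F\|_1<\infty$, and if $V(\infty)$ has eigenvalues $\pm1$.

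Such an operator is self-adjoint on the domain of $h_0$, with essential spectrum $(-\infty,-1]\cup[1,\infty)$. At an energy $z\in(-1,1)$ its solutions behave as $q^{\pm s}$ at the origin and grow or decay exponentially at infinity. So $z$ is an eigenvalue precisely when there is a nonzero bounded solution. A constant rotation commutes with ${\cal J}$ and turns $V(\infty)$ into $\sigma_3$, which gives the form (\ref{h}) with $\widehat{\rm g}$ bounded. It is therefore enough to find an admissible operator with the required eigenvalues.

\medskip{\it (ii) Moving one level.} Let $\varphi$ be an eigenfunction of an admissible operator, at energy $E$. Let $\chi$ be a solution, unbounded at both ends, at an energy $\widetilde E\in(-1,1)$ which is not an eigenvalue. Define
\begin{equation}
W=\chi^T{\cal J}\varphi,\qquad G=(E-\widetilde E)\frac{\varphi\chi^T}{W},\qquad \widetilde V=V+[{\cal J},G],\qquad P(z)=I-\frac{G{\cal J}}{z-\widetilde E}. \label{dar}
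\end{equation}
Suppose that $W$ has no zero and that $\|G\|_1<\infty$. We claim that $\widetilde V$ is admissible, and that the only change in the spectrum is $E\to\widetilde E$.

If $\psi$ is a solution at energy $z$, then $(\chi^T{\cal J}\psi)'=(z-\widetilde E)\chi^T\psi$. Differentiating with this identity shows that $P(z)\psi$ solves the equation with the symmetric potential $\widetilde V$. Also
\[
\det P(z)=(z-E)/(z-\widetilde E).
\]
For $z\ne E,\widetilde E$, bounded solutions of the two equations thus correspond to each other. At $q=\infty$ the matrix $P(z)$ conjugates the two constant systems, so $\det(z-\widetilde V(\infty))=z^2-1$.

At $z=\widetilde E$ the new equation has the solution $\varphi/W=O(1/|\chi|)$, which is bounded. At $z=E$ its solutions are the multiples of $\chi/W$ and of
\[
\varphi-(E-\widetilde E)\frac{\chi}{W}\left(c+\int_0^q|\varphi|^2\right).
\]
Since $|\chi/W|\ge1/|\varphi|$, a bounded solution would require the bracket to vanish at both ends, which is impossible. This proves the claim.

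A suitable $\chi$ exists whenever no eigenvalue lies between $E$ and $\widetilde E$. Write $\psi=|\psi|(\cos\theta,-\sin\theta)^T$. Let $\theta_0(z)$ and $\theta_\infty(z)$ be the angles of the solutions bounded at $0$ and at $\infty$, respectively. At each $q$ the first increases with $z$ and the second decreases, and they agree modulo $\pi$ only at eigenvalues \cite{WE}. For $\widetilde E>E$ we may therefore choose $\chi$ so that, for all $q$,
\[
\theta_\varphi<\theta_0(\widetilde E)<\theta_\chi<\theta_\infty(\widetilde E)+\pi<\theta_\varphi+\pi .
\]
The case $\widetilde E<E$ is symmetric. Thus $W\neq0$, and $G$, which depends only on the two angles, is continuous. At the origin $\varphi$ and $\chi$ approach the distinct directions belonging to $q^{\pm s}$. At infinity, in the frame where $V(\infty)=\sigma_3$,
\begin{equation}
\theta'=z-\cos2\theta+O(1/q). \label{pr}
\end{equation}
The limiting equation has the repelling point $\vartheta_z=\frac12\arccos z$ and the attracting point $-\vartheta_z$. Hence $\theta_\varphi=\vartheta_E+O(1/q)$ and $\theta_\chi=-\vartheta_{\widetilde E}+O(1/q)$ modulo $\pi$, which gives $\|G\|_1<\infty$.

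\medskip{\it (iii) A bound for high levels.} For $h_0$, with $E=E_n$, $\widetilde E=\widetilde E_n$ and $n$ large, we show that $\chi$ can be chosen so that the matrix $G=G_n^0$ satisfies
\begin{equation}
\|G_n^0\|_n\le Cn^{4/3}|E_n-\widetilde E_n|\le C_0n^{-11/3}. \label{G0}
\end{equation}
Levels with $E_n=\widetilde E_n$ are skipped.

The equation has the form $\psi'=(A/q+B)\psi$, where $A$ and $B$ are traceless and
\[
A^2=s^2,\qquad B^2=\lambda^2\equiv1-z^2,\qquad \{A,B\}=-2b\equiv-a(1+z)+a{\rm g}_b(1-z).
\]
In the basis where $A={\rm diag}(s,-s)$, the first component obeys
\[
u''+fu=0,\qquad f=2b/q-\lambda^2-s(s-1)/q^2 .
\]
In that basis $B_{12}B_{21}=\lambda^2-b^2/s^2$ stays away from zero as $z\to1$. So $|\psi|$ is comparable to $|u|+|u'|$ for $q\ge q_1$, where $q_1$ is large and fixed. We normalize $\varphi$ and $\chi$ to be orthogonal unit vectors at $q_1$, with $W(q_1)=1$. For $q\le q_1$ we then have $|\varphi|\le Cq^s$ and $|\chi|\le Cq^{-s}$, uniformly in $n$.

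For $q\geq q_1$ the function $f$ has a single zero $q_n\asymp n^2$, because $\lambda\asymp1/n$. Remove a window around $q_n$ whose width is a large fixed multiple of $n^{4/3}$. Inside it $|f|\le Cn^{-8/3}$, so the equation has bounded coefficients in the variable $q/n^{4/3}$. Outside it the error-control integral $\int|f|^{-1/4}\left|(|f|^{-1/4})''\right|dq$ is uniformly small, so the Liouville-Green approximation holds with small relative error (Ref.~\cite{OL}, Ch.~6, Theorems 2.1 and 2.2).

Put $p=\max(|f|^{1/2},n^{-4/3})$. Put $S=\int_{q_n}^qp$ for $q>q_n$, and $S=0$ otherwise. Since $\varphi$ is the decaying solution, we obtain
\[
|\varphi|\le Cp^{-1/2}e^{-S},\qquad |\chi|\le C\widetilde p^{\,-1/2}e^{\widetilde S},
\]
where tildes refer to $\widetilde E_n$. Fix a large $R$. By (\ref{close}), $|p-\widetilde p|\le Cn^{-11/3}$, so $S-\widetilde S$ is bounded for $q\le Rn^2$. Using $W'=(E_n-\widetilde E_n)\chi^T\varphi$ we find
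\begin{equation}
|\varphi||\chi|\le Cn^{4/3},\qquad W=1+O(n^{-5/3}),\qquad 0<q\le Rn^2. \label{in}
\end{equation}

At $q=Rn^2$ both $\varphi$ and the decaying Liouville-Green component of $\chi$ are exponentially small in $n$, while $|\chi|\ge|W|/|\varphi|$. The growing component of $\chi$ therefore dominates, and $\theta_\chi$ differs from $-\vartheta_{\widetilde E}$ by a small fraction of $\vartheta_{\widetilde E}\asymp1/n$. The fixed points of (\ref{pr}) attract and repel at a rate $\asymp1/n$. So for $q\ge Rn^2$ both angles stay within $O(n/q)$ of their limits, and at a distance $\asymp1/n$ from each other. There $\varphi\chi^T/W$ is $O(n)$ and differs from its limit by $O(n^3/q)$. With (\ref{in}) this proves (\ref{G0}). It also shows that $\chi$ is unbounded at both ends.

\medskip{\it (iv) Moving all levels.} Fix a large $n_1$ and move the levels $n_1,n_1+1,\dots$ in turn. Assume that the steps $j<n$ have been made, with $\|G_j\|_j\le2C_0j^{-11/3}$, and put $\Pi(z)=P_{n-1}(z)\cdots P_{n_1}(z)$. In the disc $|z-E_n|\le cn^{-3}$ we have $|z-\widetilde E_j|\ge c(n-j)/nj^2$, for a small $c>0$. Therefore
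\[
\sum_{j=n_1}^{n-1}\frac{\|G_j\|_n}{|z-\widetilde E_j|}\le C\sum_{j=n_1}^{n-1}\left(j^{-5/3}+\frac{j^{-2/3}}{n-j}\right)\le Cn_1^{-2/3}\ln n_1 .
\]
So $\|\Pi(z)-I\|_n$ is small in the disc, and Cauchy's estimate gives
\[
\|\Pi(\widetilde E_n)-\Pi(E_n)\|_n\le Cn^3|\widetilde E_n-E_n|.
\]
For step $n$ we use the solutions $\Pi(E_n)\varphi$ and $\Pi(\widetilde E_n)\chi$, with $\varphi,\chi$ from (iii). Their Wronskian is $wW$, where
\[
w=\det\Pi(E_n)+\frac{{\rm tr}\left[(\Pi(\widetilde E_n)-\Pi(E_n))^T{\cal J}\,\Pi(E_n)G_n^0\right]}{E_n-\widetilde E_n}.
\]
The last term has norm $O(n^{-2/3})$, so $\|w-1\|_n$ is small. Thus the Wronskian has no zero, and
\begin{equation}
G_n=w^{-1}\,\Pi(E_n)\,G_n^0\,\Pi(\widetilde E_n)^T \label{rec}
\end{equation}
satisfies $\|G_n\|_n\le2C_0n^{-11/3}$. This closes the induction.

It follows that $\sum\|G_n\|_1\le2C_0\sum n^{-5/3}<\infty$, and so $h_0+\sum_{n\ge n_1}[{\cal J},G_n]$ is admissible. The series converges in operator norm, so the spectra converge as well. All levels $n\ge n_1$ are now in place. The finitely many others are moved by (ii): first those which must rise, from the top down, and then those which must fall, from the bottom up. No crossing occurs, and existence is proved.

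Finally, let $\varepsilon$ be small. The constants above are uniform for small $\mu,\mu'$, and the right side of (\ref{close}) is $O(\varepsilon n^{-5})$. For each of the finitely many low $n$, the first inequality in (\ref{G0}) holds by continuity from $\varepsilon=0$. Indeed, there $W\equiv1$, and $\theta_\chi$ comes close to the attracting point of (\ref{pr}) at a finite $q$. Hence $C_0=O(\varepsilon)$, and the induction can start from the lowest level. The sum $\sum\|G_n\|_1$, the final rotation, $\tau-\kappa$ and ${\rm g}_b-1$ are all $O(\varepsilon)$. This completes the proof of Theorem 1.

\medskip
Condition (\ref{hyp}) is easily expressed through the shifts $\Delta E_n$ from the Dirac levels. Expanding (\ref{qd}) shows that
\begin{equation}
n^3\Delta E_n=w_0+w_1/n+O(n^{-2}) \label{sh}
\end{equation}
implies the expansion in (\ref{hyp}), with
\begin{equation}
\mu=w_0/a^2,\qquad \mu'=w_1/a^2+3(s_0-|\kappa|)\mu+\tfrac32\mu^2. \label{mu}
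\end{equation}

\subsection{The Lamb-shift}

To verify (\ref{sh}) for the shift (\ref{lamb}) we need the Bethe logarithm at large $n$. Write $J=J_k(k)$ and $J'=J_k'(k)$ for the Bessel function and its derivative, and define
\begin{equation}
{\cal Z}(s)=\sum_{k=1}^\infty k^s\left[2JJ'-\left(1+\tfrac32s\right)kJ'^2\right],\qquad {\rm Re}\,s<-\tfrac23 . \label{Z}
\end{equation}
The bracket has an asymptotic expansion in the powers $k^{-1/3-2i/3}$, $i\geq0$ \cite{WA,NE}. So ${\cal Z}$ continues meromorphically, with polynomial growth on vertical lines and with poles at most at $s=2(i-1)/3$. In particular it is regular at $s=1$.

\medskip\noindent{\bf Theorem 2.} {\it For each fixed $l$ there is a complete asymptotic expansion in integer powers,}
\begin{equation}
\ln k_0(n,l)\sim\beta_0(l)+\frac{\beta_2(l)}{n^2}+\frac{\beta_3}{n^3}+\frac{\beta_4(l)}{n^4}+\cdots,\qquad n\to\infty. \label{ex}
\end{equation}
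{\it The coefficient $\beta_3={\cal Z}'(1)$ does not depend on $l$, and $\beta_3<-0.48$.}
\medskip

The inequality is proved in Sec.~III. From now on we use atomic units, with $E=-1/2n^2$ and $\omega=E'-E$.

\medskip{\it (i) Reduction to two integrals.} We use the ladder operators $b_l=-d/dr+l/r-1/l$ of Infeld and Hull \cite{IH}. Let $y_{E,0}$ be the regular radial $s$-wave solution, with slope $2$ at the origin, and put
\[
y_{E,l}=b_l\,y_{E,l-1}/A_l,\qquad A_l=(l^{-2}+2E)^{1/2}.
\]
Then $b_l^\dagger y_{E,l}=A_ly_{E,l-1}$. The normalized bound states are $n^{-3/2}y_{E,l}$. The spectral measure $d\rho(E')$ has mass $n'^{-3}$ at the level $n'$, and density $(1-e^{-2\pi/\sqrt{2E'}})^{-1}$ for $E'>0$.

The radial parts of the gradient are $-b_{l+1}-1/(l+1)$ and $b_l^\dagger+1/l$. By orthogonality the ladder operators do not contribute when $E'\ne E$, and (\ref{bethe}) becomes
\begin{equation}
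\ln k_0=\frac12\int T\,\omega\ln|2\omega|\,d\rho(E'),\qquad
T=\frac{1}{2l+1}\left[\frac{\langle y_{E',l+1},y_{E,l}\rangle^2}{l+1}+\frac{\langle y_{E',l-1},y_{E,l}\rangle^2}{l}\right]. \label{T}
\end{equation}
Terms referring to nonexistent states are omitted. Without the logarithm we have Bethe's sum rule
\begin{equation}
\frac12\int T\,\omega\,d\rho=\delta_{l0}. \label{sr}
\end{equation}

Let $d_l=\langle y_{E',l},\partial_ry_{E,l}\rangle$, $M_l=\langle y_{E',l},y_{E,l}/r\rangle$ and $A_l'=A_l(E')$. We leave aside the levels $n'\le l+1$ for the moment. The two overlaps in (\ref{T}) are then $(d_l+(l+1)M_l)/A'_{l+1}$ and $(lM_l-d_l)/A_l'$. Applying the ladder operator to either factor of an overlap gives
\[
d_l\pm lM_l=(A_l/A_l')^{\pm1}(d_{l-1}\pm lM_{l-1}).
\]
Hence, with $d=d_0$ and $M=M_0$,
\begin{equation}
T=t_1d^2+t_2\,dM+t_3M^2. \label{t}
\end{equation}
The $t_i$ are algebraic functions of $E,E'$, analytic wherever $A_1,A_1',\dots,A_{l+1},A'_{l+1}$ do not vanish. At $E=E'=0$ we have $t_1=1$ and $t_2=2$, {\it for every} $l$.

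Next put
\[
e_E(p)=\exp\left(-2\int_p^\infty\frac{dt}{t^2+2E}\right),\qquad \Omega=\frac{e_{E'}}{e_E},\qquad D=(p^2+2E)(p^2+2E'),
\]
so that $\partial_p\Omega=-4\omega\Omega/D$. The Laplace transforms of $y_{E',0}$ and $y_{E',0}/r$ are $\partial_pe_{E'}$ and $1-e_{E'}$. For the bound state, $1/e_E=[(np+1)/(np-1)]^n$ and $y_{E,0}=(2\pi i)^{-1}\oint e^{-pr}\,d(1/e_E)$, taken around $p=1/n$. Integrating over $r$, and then by parts, we get
\begin{equation}
d=\oint\frac{4p\,\Omega}{D}\frac{dp}{2\pi i}=\frac1\omega\oint(\Omega-1)\frac{dp}{2\pi i},\qquad
M=\oint\frac{2p^2\Omega}{D}\frac{dp}{2\pi i}=\frac1\omega\oint p\,(\Omega-1)\frac{dp}{2\pi i}. \label{dM}
\end{equation}
The only singularity of $\Omega$ in ${\rm Re}\,p>0$ is $p=1/n$, and $\Omega-1=O(p^{-3})$. The contour may thus be opened onto the imaginary axis, where $|\Omega|\le1$.

Let $\Theta$ be smooth and even, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Fix an order $N\geq2$ and a small $\eta>0$. Let $\Lambda$ and $1/\delta$ be independent parameters, both $\asymp n^\eta$. We divide (\ref{T}) into high, middle and low frequencies by the weights
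\[
1-\Theta(\omega/\delta),\qquad \Theta(\omega/\delta)-\Theta(n^3\omega/\Lambda),\qquad \Theta(n^3\omega/\Lambda).
\]
A term will be called {\it negligible} if it is $O(n^{-2N+c\eta})$ with $c$ independent of $\eta$.

\medskip{\it (ii) High frequencies.} For $|E'|\ge\delta/2$ we show that $T$ extends analytically to $|E|\le\delta^3$, with bounds polynomial in $1/\delta$. For the levels $n'\le l+1$ this is clear from (\ref{T}), since the intermediate state decays exponentially.

For the other $E'$ in a bounded range, indent the imaginary axis to the left of the origin by a semicircle of radius $\delta$. On this contour $1/e_E=\exp(2/p+O(E/p^3))$ is analytic in $E$ and bounded. The factor $e_{E'}$ is bounded as well, because its logarithmic derivative is $O(1/\delta)$ for $|p|\le\delta$. Hence $T=O(\delta^{-2})$.

For large $E'$ use the contour $|p|=1$. It shows that $T$ is analytic in $E$ and meromorphic in $E'^{-1/2}$ near zero. The convergence of (\ref{sr}) forces all Laurent coefficients preceding $E'^{-3}$ to vanish at $E=-1/2n^2$ for all large $n$, and hence identically. So $T=O(E'^{-3})$ uniformly in $E$.

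Cauchy's estimates and Taylor's formula in $E$ now give, for the high part,
\begin{equation}
\sum_{i<N}a_i(\delta)\,n^{-2i}+\hbox{negligible terms}. \label{hi}
\end{equation}

\medskip{\it (iii) Middle frequencies.} Let $\sigma=\omega^{1/3}$ be the real cube root, $\xi=2E/\sigma^2$ and $\xi'=\xi+2\sigma$. Then $\varrho=\max(|\xi|,|\xi'|)=O(n^{-\eta/3})$. With $p=i|\sigma|v$, Eq.~(\ref{dM}) reads
\[
d=\frac{1}{\pi\sigma|\sigma|}\int_0^\infty(1-{\rm Re}\,\Omega)\,dv,\qquad M=\frac1{\pi\sigma}\int_0^\infty v\,{\rm Im}\,\Omega\,dv,
\]
and for $v>\sqrt\varrho$,
\[
\Omega=\exp\left(4i\,{\rm sgn}\,\sigma\int_v^\infty\frac{dt}{(t^2-\xi)(t^2-\xi')}\right).
\]
Split the whole $v$ axis smoothly at $|v|\approx\varrho^{1/8}$. In the inner part, integrate by parts repeatedly with $\Omega=-D\,\partial_p\Omega/4\omega$. The branch points give no boundary terms, since $D$ vanishes there and $\Omega$ is bounded. Each step gains a factor $\varrho^{3/8}$, so the inner integral of $\Omega$ is smaller than any power of $\varrho$.

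In the outer part $\varrho/|v|^5=O(\varrho^{3/8})$, and $\Omega$ may be expanded in $\xi,\xi'$ to any order. The same integration by parts removes the cutoff from each coefficient. Thus $\sigma|\sigma|d$ and $|\sigma|M$ have asymptotic power series in $\xi$ and $\sigma$, the same for both signs of $\sigma$. By (\ref{t}), so does $\sigma^4T$. We keep enough terms to make the remainder negligible.

In these terms $d\rho$ may be replaced by $dE'$. In the continuum the error is $O(e^{-c/\sqrt\delta})$. For the discrete levels we apply Poisson summation in $n'$. Each derivative of the summand gains a factor $1/\min(n',|n'-n|)=O(n^{-\eta/2})$, so the error is smaller than any power of $1/n$.

Only the part of $T\omega$ which is even in $\omega$ survives the integration. It consists of the monomials $E^i|\omega|^{2(j-i)/3}$ with $i,j\ge0$. The exponent is never $-1$. Hence the middle part is a finite sum of terms
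\begin{equation}
n^{-2i}\left[\Psi_{ij}(\delta)-\Psi_{ij}(\Lambda/n^3)\right],\qquad \Psi_{ij}(x)=x^{1+2(j-i)/3}\,(c_{ij}\ln2x+c'_{ij}). \label{mid}
\end{equation}
The first term carries the even power $n^{-2i}$, and the second the odd power $n^{-3-2j}$.

\medskip{\it (iv) Low frequencies.} Here $n'=n+k$ with $|k|=O(\Lambda)$. Put $\nu=n+k/2$ and $x=\nu p$. On the imaginary axis $|\Omega|=1$, and $k^{-1}\ln\Omega$ and $\nu^4D/(x^2-1)^2$ are even analytic functions of $k/\nu$, uniformly in $x$. By (\ref{dM}), $d/\nu^2$ and $M/\nu$ have expansions in powers of $\nu^{-2}$, with coefficients and remainders polynomially bounded in $k$.

At leading order $\Omega=z^ke^{k(1/z-z)/2}$, where $z=(x-1)/(x+1)$. The generating function of the Bessel functions gives the familiar Fourier components of Kepler motion:
\begin{equation}
d=\nu^2\left[{\rm sgn}(k)\,J'+O(\Lambda^c/n^2)\right],\qquad M=\nu\left[J+O(\Lambda^c/n^2)\right], \label{bes}
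\end{equation}
with $J,J'$ taken at $|k|$.

Under $n\leftrightarrow n'$ the integral $d$ is antisymmetric and $M$ is symmetric. So both expansions change sign under the formal substitution $(n,k)\to(-n,-k)$, and that of $T$ is unchanged. Put
\[
{\cal L}=\ln(2/n^3),\qquad \phi(x)=x\,\Theta(x/\Lambda)\,(\ln|x|+{\cal L}).
\]
The low part is $\frac12\sum_kn'^{-3}T\,n^{-3}\phi(n^3\omega)$. At fixed ${\cal L}$ its summand is odd under the same substitution. After pairing $k$ with $-k$, only odd powers of $1/n$ remain. From (\ref{t}) and (\ref{bes}),
\[
n'^{-3}T=nJ'^2+2\,{\rm sgn}(k)JJ'-kJ'^2+\cdots,\qquad n^3\omega=k-3k^2/2n+\cdots .
\]
The first surviving term is therefore
\begin{equation}
n^{-3}\sum_{k\ge1}\left[(2JJ'-kJ'^2)\,\phi(k)-\tfrac32k^2J'^2\,\phi'(k)\right]. \label{low}
\end{equation}

\medskip{\it (v) Removing the cutoffs.} Adding the three parts we have
\begin{equation}
\ln k_0=\sum_{i=0}^{N-1}\frac{X_i(\delta)}{n^{2i}}+\sum_{i=1}^{N-1}\frac{Y_i(\Lambda)+{\cal L}\,\widetilde Y_i(\Lambda)}{n^{2i+1}}+O(n^{-2N+c\eta}). \label{all}
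\end{equation}
The left side does not depend on the cutoffs. Take two choices of $1/\delta$ and $\Lambda$ in $[n^\eta,2n^\eta]$, and subtract the two forms of (\ref{all}) at $n,2n,\dots,(3N-2)n$. The functions $t^{-2i}$, $t^{-2i-1}$ and $t^{-2i-1}\ln t$ form a Chebyshev system, so these linear equations can be solved. They show that each coefficient of $n^{-j}$ varies by $O(n^{j-2N+c\eta}\ln n)$ over that range of cutoffs.

Summing over $n,2n,4n,\dots$, we see that each coefficient has a limit as $\delta\to0$ and $\Lambda\to\infty$. It may be replaced by this limit with negligible error.

The same argument applies to (\ref{sr}), where the coefficient of $n^{-2i-1}$ is precisely $\widetilde Y_i(\infty)$. Since (\ref{sr}) is constant, all $\widetilde Y_i(\infty)$ vanish. As $N$ is arbitrary, (\ref{ex}) follows, with $\beta_3=Y_1(\infty)$.

By (\ref{mid}), $Y_1(\Lambda)$ is the sum in (\ref{low}) at ${\cal L}=0$, plus terms containing nonzero powers of $\Lambda$. Its limit is thus the constant term of that sum at large $\Lambda$. If $\phi(x)$ is replaced by $x^s\Theta(x/\Lambda)$, Mellin inversion turns the sum into
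\[
\frac1{2\pi i}\int\widehat\Theta(w)\,\Lambda^w\,{\cal Z}(s-w)\,dw .
\]
The Mellin transform $\widehat\Theta$ has only one pole, at $w=0$, with residue $1$. For $s$ near $1$ the poles of ${\cal Z}$ give nonzero powers of $\Lambda$, so the constant term is ${\cal Z}(s)$. Differentiating at $s=1$ gives $\beta_3={\cal Z}'(1)$.

\medskip
By (\ref{ex}), the Lamb shift (\ref{lamb}) has the form (\ref{sh}) in every channel. The other conditions of Theorem 1 ask only that the levels keep their order and that $\mu$, $\mu'$ obey (\ref{hyp}). For the $s$ levels of hydrogen, (\ref{mu}) gives $\mu$ of order $10^{-6}$, and $\mu'/a^2$ is of the same order. Thus one function $\widehat{\rm g}(q)$ per channel reproduces (\ref{lamb}) for all $n$, with all its Bethe logarithms.

\subsection{The hyperfine splitting}

In a fixed channel, Fermi's splitting is a constant times $n^{-3}$. Breit's relativistic formula \cite{BR}, valid for $Z\alpha<\sqrt3/2$, is $n^{-3}$ times a function analytic in $1/n$. Both have the form (\ref{sh}).

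Condition (\ref{sh}) is linear in the shifts, so it also holds for the sum of the Lamb and hyperfine shifts. Theorem 1 then represents the two effects by a single interaction, with no error from cross terms. At fixed $Z\alpha$ we have $\varepsilon=O(\alpha+m/M_p)$, where $M_p$ is the proton mass. Hence
\[
\sup_q|\widehat{\rm g}(q)-I|=O(\alpha+m/M_p).
\]

\section{Higher order corrections}

The next binding correction to the Lamb shift is \cite{EGS}
\[
\frac{4mc^2\alpha(Z\alpha)^5}{n^3}\left(\frac{427}{384}-\frac{\ln2}{2}\right)\delta_{l0}.
\]
It only changes $w_0$ in (\ref{sh}). This term, which Ref.~\cite{BD} fitted approximately, is therefore reproduced exactly for every $n$. The same holds for any further small correction of the form (\ref{sh}), and finitely many levels may be given their measured values.

We turn to higher orders in $1/n$, and first prove that $\beta_3<-0.48$. Let
\[
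c_1=\frac{2^{1/3}}{3^{2/3}\Gamma(2/3)}\simeq0.44731,\qquad c_2=\frac{2^{2/3}}{3^{1/3}\Gamma(1/3)}\simeq0.41085 .
\]
We need the inequalities
\begin{equation}
J\le c_1k^{-1/3},\qquad J'\ge c_2k^{-2/3}-\tfrac15c_1k^{-4/3}. \label{ineq}
\end{equation}
The first is classical (Ref.~\cite{WA}, Sec.~8.54). For the second we pass to imaginary order, as in the error analysis of Nemes \cite{NE}. In the quadrant $0\le\arg\nu\le\pi/2$ consider
\[
f_+=\tfrac12\nu^{2/3}\left[\frac{Y_\nu'(\nu)}{\sqrt3}+J_\nu'(\nu)\right],\qquad f_-=\tfrac12\nu^{4/3}\left[\frac{Y_\nu'(\nu)}{\sqrt3}-J_\nu'(\nu)\right].
\]
These functions are real on the positive axis and $O(|\nu|^{-1/3})$ at the origin. By the large-order expansions \cite{WA,NE} they tend to $c_2$ and $c_1/5$ at infinity.

At $\nu=it$ the connection formulas give
\[
J_\nu'+iY_\nu'={\cal H}\equiv-\frac2\pi e^{\pi t/2}K_{it}'(t),\qquad {\rm Re}\,J_\nu'=\tfrac14(1-e^{-2\pi t}){\cal H}.
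\]
Here ${\cal H}>0$, because the equation $(xK_{it}')'=(x-t^2/x)K_{it}$ makes $K_{it}(x)$ positive and decreasing for $x\ge t$. It follows that
\[
{\rm Im}\,f_+(it)=-\frac{t^{2/3}e^{-2\pi t}{\cal H}}{4\sqrt3}<0,\qquad {\rm Im}\,f_-(it)=\frac{t^{4/3}e^{-2\pi t}{\cal H}}{4\sqrt3}>0 .
\]
By the Phragm\'en-Lindel\"of principle these signs persist in the quadrant. Thus, on the real axis, $f_+$ decreases to $c_2$ and $f_-$ increases to $c_1/5$. Since $J'=k^{-2/3}f_+-k^{-4/3}f_-$, this proves (\ref{ineq}).

Let ${\cal Z}_0$ be the series (\ref{Z}) with $J,J'$ replaced by the right sides of (\ref{ineq}):
\[
{\cal Z}_0(s)=-c_2^2\,\frac{2+3s}{2}\,\zeta(\tfrac13-s)+c_1c_2\,\frac{12+3s}{5}\,\zeta(1-s)-c_1^2\,\frac{22+3s}{50}\,\zeta(\tfrac53-s).
\]
The $k$th term of the differentiated series (\ref{Z}) at $s=1$ is
\[
(2kJJ'-\tfrac52k^2J'^2)\ln k-\tfrac32k^2J'^2 .
\]
The replacement changes it by $O(k^{-4/3}\ln k)$ for large $k$, so ${\cal Z}'(1)-{\cal Z}_0'(1)$ is an absolutely convergent sum of differences. The term is nondecreasing in $J$. Once $J$ has been replaced, it decreases in $J'$ for $J'\ge\frac25c_1k^{-4/3}$. This range includes the bound in (\ref{ineq}), because $c_2>\frac35c_1$. Each difference is therefore nonpositive.

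We use the values $\zeta(-\frac23)\simeq-0.1552$, $\zeta'(-\frac23)\simeq-0.2759$, $\zeta(\frac23)\simeq-2.4476$ and $\zeta'(\frac23)\simeq-8.9241$, together with $\zeta(0)=-\frac12$ and $\zeta'(0)=-\frac12\ln2\pi$. They give
\begin{equation}
\beta_3\le{\cal Z}_0'(1)\simeq-0.0771+0.4515-0.8634<-0.48 .
\end{equation}
This completes the proof of Theorem 2.

As a check, the leading part of the $k$th difference is $-c_2^2k^{-4/3}(\frac{41}{630}\ln k+\frac{23}{1050})$. Its sum is $-0.111$, which gives the estimate $\beta_3\approx-0.60$. This agrees with the fitted value $-0.599(5)$ quoted in Ref.~\cite{JM}.

The odd term restricts the {\it range} of an effective interaction. For a radial wave function ${\cal R}$, let $\|{\cal R}\|=\max_{j\le j_0}\sup_re^{-\gamma r}|{\cal R}^{(j)}(r)|$. We call an $n$-independent interaction $U$ {\it short-ranged} if its matrix elements are bounded by $C\|{\cal R}_1\|\|{\cal R}_2\|$, for some $\gamma>0$ and some $j_0$. This includes contact terms with derivatives, and exponentially decaying local or nonlocal potentials of the kinds used in Refs.~\cite{FG,STY}.

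\medskip\noindent{\bf Corollary.} {\it For every $l$ and every short-ranged $U$,}
\begin{equation}
\liminf_{n\to\infty}\,n^6\left|\langle nl|U|nl\rangle+n^{-3}\ln k_0(n,l)\right|\ge|\beta_3|>0.48 . \label{nogo}
\end{equation}

Indeed, the Laplace representation of the Coulomb function, taken on the circle $|p|=\gamma/2$, shows that $y_{E,l}/r$ is analytic near $E=0$ in this norm. This is the analyticity on which quantum-defect theory rests \cite{SE}. So $n^3\langle U\rangle$ is a power series in $n^{-2}$, and it cannot cancel the term $\beta_3/n^3$ in (\ref{ex}).

The remaining terms of (\ref{lamb}) are exactly proportional to $n^{-3}$, as is the mean value of a spin-orbit potential $r^{-3}$. They do not affect the argument. In first order, then, a short-range model misses (\ref{lamb}) by at least $0.2\,mc^2\alpha(Z\alpha)^4/n^6$ for all large $n$, however many parameters it has.

For $l\ge1$ an elementary long-range tail supplies the missing term. For polynomials $Q$ of degree at most $k$ one has $\int_0^\infty x^{\gamma-1}e^{-x}L_k^\gamma Q\,dx=\Gamma(\gamma)Q(0)$. Taking $Q=L_k^\gamma$ and differentiating in $\gamma$ gives
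\[
n^3\langle r^{-2}\ln r\rangle=\frac2{2l+1}\left[\ln n-\psi(n+l+1)\right]+{\rm const},
\]
where $\psi=\Gamma'/\Gamma$. Kramers' relation is
\[
\frac{t+1}{n^2}\langle r^t\rangle-(2t+1)\langle r^{t-1}\rangle+\frac t4\left[(2l+1)^2-t^2\right]\langle r^{t-2}\rangle=0 .
\]
Its derivative at $t=-1$ yields
\[
l(l+1)\,n^3\langle r^{-3}\ln r\rangle=n^{-1}+n^3\langle r^{-2}\ln r\rangle+{\rm const}.
\]
By Stirling's series the $1/n$ terms cancel, and
\begin{equation}
n^3\langle r^{-3}\ln r\rangle=\gamma_0(l)+\frac{\gamma_2(l)}{n^2}-\frac1{3n^3}+O(n^{-4}).
\end{equation}
The cubic coefficient is again independent of $l$. The constant and $n^{-2}$ terms can be adjusted freely by multiples of $r^{-3}$ and $r^{-4}$. Hence, for suitable $u_l$ and $v_l$, the potential
\begin{equation}
U(r)=\frac{3\beta_3\ln r+u_l}{r^3}+\frac{v_l}{r^4} \label{tail}
\end{equation}
has mean value $-n^{-3}\ln k_0(n,l)+O(n^{-7})$. This is one order beyond the limit (\ref{nogo}).

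\section{Outlook}

We have shown that the dependence of the coupling on the state, introduced in Ref.~\cite{BD}, can be exchanged for a bounded dependence on the radius. The Hamiltonian is then linear and self-adjoint, and a whole series of Lamb and hyperfine shifts is reproduced exactly. We have also established the large-$n$ expansion of the Bethe logarithm, whose universal cubic term is out of reach of short-range models.

Several questions remain. The matrix $\widehat{\rm g}(q)$ depends on the channel and is in general not diagonal. It would be interesting to know whether a purely electrostatic choice exists. The freedom in the auxiliary solutions $\chi$ might be used to match transition amplitudes as well as energies. Finally, (\ref{nogo}) and (\ref{tail}) concern only the order $\alpha(Z\alpha)^4$. Their extension to all orders in $Z\alpha$ would require a relativistic version of Theorem 2.

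\end{document}
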